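\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand\Pr{\mathbb P}
\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\LL{\mathbb L}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cP{\mathcal P}
\newcommand\diam{\operatorname{diam}}

\begin{document}

\title{A first-order transition for joint components\\ in planar double lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A joint component of a graph with red and blue edges is a maximal set of vertices that is connected in each colour. In a binomial random double graph the giant joint component is born with positive density. Whether this can happen in two dimensions, with all links short, has been disputed on the basis of simulations. We prove that it can, and give a general criterion. If a periodic planar double graph with quarter-turn symmetry has no large finite jointly connected sets, then under site or bond percolation it has an infinite joint component at the critical point itself. We deduce that the transition is first order for a suitable pair of nearest-neighbour subgraphs of $\Z^2$, and for two complete square lattices coupled by suitable dependency links of bounded length.
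\end{abstract}

\maketitle

\section{Introduction}

A power grid and the communication network that controls it each stop working where the other does. Such interdependent systems are modelled by a \emph{double graph} $G=(V,E_1,E_2)$, with red edges $E_1$ and blue edges $E_2$ on a common vertex set. An edge may have both colours. A non-empty set of vertices is a \emph{joint set} if the red graph and the blue graph that it induces are both connected. The maximal joint sets are the \emph{joint components}, known in physics as mutually connected components.

Interest in the model comes from the way it fails. Buldyrev, Parshani, Paul, Stanley and Havlin~\cite{BPPSH} found that, when the two layers are independent sparse random graphs, the density of the largest joint component jumps at the critical point. Proofs were given by Molloy~\cite{Molloy} for equal edge densities, and by Jerrum and Makai~\cite{JM} in general. The latter authors also showed that whp\footnote{That is, with probability tending to $1$ as the number of vertices tends to infinity.} all other joint components have at most two vertices. These proofs use the locally tree-like structure of a random graph.

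Real infrastructure lies in the plane, and it was soon asked whether the abrupt collapse survives there. Son, Grassberger and Paczuski~\cite{SGP} simulated two independently diluted square lattices and saw a continuous transition. Li, Bashan, Buldyrev, Stanley and Havlin~\cite{LBBSH} paired the vertices of two square lattices by random links of length at most~$r$, and reported a first-order transition once $r$ exceeds about~$8$. Grassberger~\cite{Gr15,Gr18} argued that this jump is a finite-size effect, in the spirit of the Aizenman--Wehr theorem~\cite{AW} that disorder rounds first-order transitions in two dimensions. We know of no earlier proof of a first-order transition for interdependent lattices in which all links have bounded length.

Here we show that such transitions occur, even for nearest-neighbour layers in the plane. The feature of the random graph that matters turns out to be the absence of joint sets of intermediate size. In a symmetric planar lattice, that feature alone forces a jump.

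The closest rigorous work concerns a different model, the jamming percolation of Toninelli, Biroli and Fisher~\cite{TBF}. Toninelli and Biroli~\cite{TB} identified the threshold of one such cellular automaton, the spiral model, with that of oriented percolation. They derived a discontinuity from a crossing estimate for critical oriented percolation, of the kind later proved in~\cite{DTT}. Our examples borrow their idea of two families of oriented paths that cross but cannot turn into one another. Our general argument is different. Joint connectivity is not a local rule, we never identify the critical point, and we use no information about any other critical model.

We now give the definitions. A \emph{double lattice} is a double graph $G$ with the following properties.
\begin{itemize}
\item Each of $(V,E_1)$ and $(V,E_2)$ is connected.
\item The graph $(V,E_1\cup E_2)$ is drawn in $\R^2$ with polygonal edges and no crossings, and each bounded set meets finitely many edges.
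\item The coloured drawing is invariant under a rotation $\rho$ by $\pi/2$, whose centre we take as the origin, and under a $\rho$-invariant lattice $\LL$ of translations of rank two.
\end{itemize}
We call $G$ \emph{fragile} if its finite joint sets have bounded size. This is a condition on $G$ before any percolation takes place.

Given $p=(p_0,p_1,p_2)\in[0,1]^3$, declare each vertex \emph{open} with probability $p_0$, each red edge with probability $p_1$ and each blue edge with probability $p_2$, all independently. An edge with both colours has a separate state for each. The open vertices and the open edges between them form the double graph $G(p)$. Let $\theta(p)$ be the probability that a vertex lies in an infinite joint component of $G(p)$, averaged over the vertices of one period.

\begin{theorem}\label{thm:main}
For every fragile double lattice the set $\{p:\theta(p)>0\}$ is closed. At each of its points, including its boundary points, $G(p)$ almost surely has exactly one infinite joint component~$K$, and the diameter of the component of $G-K$ containing a given vertex has finite moments of all orders.
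\end{theorem}

Thus $\theta$ is discontinuous wherever one crosses from $\{\theta=0\}$ to $\{\theta>0\}$. Fragility cannot be omitted: two identical copies of $\Z^2$ under site percolation behave as a single copy, and the transition is continuous.

The finite version parallels the results of~\cite{JM}, except that it also holds on the critical surface. Write $G_N$ for the quotient of $G$ by $N\LL$, drawn on a torus, and $V_N$ for its vertex set.

\begin{theorem}\label{thm:torus}
For every fragile double lattice and every $p$, the largest joint component of $G_N(p)$ has $(\theta(p)+o_p(1))|V_N|$ vertices as $N\to\infty$. If $\theta(p)>0$ then whp every other joint component has size at most a constant that depends only on~$G$.
\end{theorem}

These statements would be of little interest if fragility made $\theta$ vanish under any positive amount of damage. It does not.

\begin{theorem}\label{thm:example}
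There are two periodic connected spanning subgraphs of the nearest-neighbour lattice $\Z^2$ which form a fragile double lattice with $\theta(p)>0$ for all $p$ close to $(1,1,1)$. Consequently, for site percolation and for bond percolation on this double lattice, the critical probability lies strictly between $0$ and $1$, and $\theta$ is positive there.
\end{theorem}

The same happens in the setting of~\cite{LBBSH}, where both layers are complete square lattices. For a bijection $\pi$ of $\Z^2$, let $G_\pi$ be the double graph on $\Z^2$ in which $xy$ is red if $|x-y|=1$, and blue if $|\pi(x)-\pi(y)|=1$.

\begin{theorem}\label{thm:links}
There are a periodic bijection $\pi$ of $\Z^2$ with $\sup_x|\pi(x)-x|<\infty$, and a number $p_c\in(0,1)$, with the following property. Under site percolation on $G_\pi$, almost surely there is no infinite joint component when the parameter is less than $p_c$, and there is one of positive density when it equals~$p_c$.
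\end{theorem}

So short range and low dimension do not determine the order of the transition. The lattices in Theorems \ref{thm:example} and~\ref{thm:links} are specially constructed, and the density of their infinite component may be small. We do not settle the particular random models simulated in \cite{SGP} and~\cite{LBBSH}. Both contain arbitrarily large finite joint sets, so they lie outside Theorem~\ref{thm:main}.

\subsection{Proof outline}

Suppose that $\theta>0$ at parameters arbitrarily close to~$p$. At such a parameter we delete a large disc and look at the boundary of what survives. Fragility restricts its shape. If the surviving set could protrude in every direction, then translated copies of the protrusions could be assembled into a large finite joint set. So there is a direction in which it cannot protrude, and by symmetry there are four. It follows that a long piece of the boundary is close to the graph of a Lipschitz function (Lemma~\ref{lem:wall}).

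A Lipschitz function is nearly affine at most places on all but boundedly many scales. A long flat piece of boundary makes many independent local events occur, which we call \emph{barriers}. If barriers failed with probability at least $\eps$ on many scales, then flat pieces would be too rare for any Lipschitz boundary to exist. Only finitely many local events enter this contradiction, so the conclusion holds at $p$ itself: the probability of a barrier tends to~$1$ with the scale. This reverses the reasoning by which Aizenman and Burchard~\cite{AB} deduce roughness of a curve from a scarcity of straight runs; see also~\cite{CPP}.

Finally, barriers in four directions confine a growing hole. An argument of Aizenman--Lebowitz type~\cite{AL} then shows that large holes are rarer than any power of their diameter (Lemma~\ref{lem:decay}), so that an infinite joint component remains. A further step is needed because one colour can be cut over a long distance without any large hole being present. Lemma~\ref{lem:small} deals with such cuts.

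\subsection{Organisation of the paper}

Until Section~\ref{sec:examples}, $G$ is a fixed fragile double lattice. We draw its planar dual periodically, with each dual edge crossing its own edge once. We scale the plane so that edges, dual edges and a period cell of $\LL$ all have diameter at most~$1$. Write $B(z,r)$ for the open disc with centre $z$ and radius~$r$, and $v^\perp=\rho v$. For $S\subseteq V$, let $G[S]$ be the subgraph induced by $S$ with colours and states ignored, identified with its drawing. Words such as `path' and `connected' refer to this uncoloured graph unless a colour is named.

A set $S\subseteq V$ is \emph{supported in} a region $\Lambda\subseteq\R^2$ if every $x\in S\cap\Lambda$ is open and, for each colour, starts a path in $S$ of open edges of that colour which is infinite or ends outside~$\Lambda$. When $\Lambda=\R^2$ we just say \emph{supported}. Unions of such sets are again supported in $\Lambda$, so there is a largest one, $K(\Lambda)$. It decreases as $\Lambda$ grows and increases as vertices and edges are opened. It depends only on the vertices in $\Lambda$ and the edges at them. By K\"onig's lemma,
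\[
K:=K(\R^2)=\bigcap_{R>0}K(B(0,R)).
\]
Every infinite joint set of $G(p)$ lies in~$K$. Let $\cP=\{p:\Pr_p[K\neq\emptyset]>0\}$. We shall see that this is the set in Theorem~\ref{thm:main}.

Given a point $z$ and a unit vector $v$, call $(x-z)\cdot v$ the height and $(x-z)\cdot v^\perp$ the abscissa of a point~$x$. The \emph{barrier} event $\cB(z,v,n,L)$ is that there is a set $S$, supported in $B(z,Ln)$, such that
\begin{itemize}
\item every point of $G[S]$ has positive height;
\item $G[S]$ contains a path that stays below height $n$ and runs from abscissa at most $-Ln$ to abscissa at least $Ln$.
\end{itemize}
The central step is the following.

\begin{proposition}\label{prop:barrier}
Let $p\neq(1,1,1)$ lie in the closure of $\cP$, and let $L\geq1$ and $\eps>0$. For every sufficiently large $n$ there is a unit vector $v$ such that
\[
\Pr_p[\cB(z,\rho^kv,n,L)]\geq1-\eps\qquad\text{for all $z\in\R^2$ and all integers $k$.}
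\]
\end{proposition}

Section~\ref{sec:shape} contains the deterministic geometry, and Section~\ref{sec:barriers} proves the proposition. Section~\ref{sec:holes} uses it to bound the size of holes. Theorems \ref{thm:main} and~\ref{thm:torus} are deduced in Section~\ref{sec:proofs}, and the examples are built in Section~\ref{sec:examples}.

\section{The boundary of a supported set}\label{sec:shape}

A set that is supported in some configuration is supported when everything is open. In this section we therefore assume that everything is open. The first lemma contains our only use of fragility in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:nocaps}
There are a unit vector $u$ and a constant $D$ with the following property. If $S$ is supported, $x\in S$ and $w\in\{\pm u,\pm u^\perp\}$, then $x$ lies in an infinite component of
\[
G\big[\{y\in S:\ y\cdot w>x\cdot w-D\}\big].
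\]
\end{lemma}

\begin{proof}
By symmetry it is enough to find $u$ and $D$ that work for $w=u$. Suppose that there are none. We shall construct arbitrarily large finite joint sets.

A \emph{cap} for a unit vector $u$ is a finite connected set $A\subseteq V$ together with a finite non-empty set $T\subseteq\LL$, such that
\begin{itemize}
\item for each $\tau\in T$ we have $\tau\cdot u<0$, and $A\cup(A+\tau)$ is connected;
\item for each colour, every vertex of $A$ is joined to $A+T$ by a path of that colour which lies in $A$, apart possibly from its last vertex.
\end{itemize}

Every $u$ has a cap. To see this, let $q$ be the number of $\LL$-orbits of vertices. By assumption there are a supported set $S$ and a vertex $x\in S$ for which the component $A_j$ of $x$ in $G[\{y\in S:y\cdot u>x\cdot u-j\}]$ is finite for $j=1,\dots,q+1$. For some $j\leq q$ the sets $A_j$ and $A_{j+1}$ meet the same orbits. Put $A=A_j$. A vertex $b\in S\setminus A$ adjacent to $A$ belongs to $A_{j+1}$, so $b=a+\tau_b$ with $a\in A$ and $\tau_b\in\LL$. Since $b\cdot u\leq x\cdot u-j<a\cdot u$, we have $\tau_b\cdot u<0$. Every infinite path in $S$ from $A$ leaves $A$ through such a vertex~$b$. Hence $A$ and the set of the vectors $\tau_b$ form a cap.

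\emph{Case 1: for some cap, $T$ spans a line.} Choose axes so that the elements of $T$ point to the right. Let $X$ be the union of the sets $A+\tau_1+\dots+\tau_r$, over all $r\geq0$ and $\tau_1,\dots,\tau_r\in T$. It lies within bounded distance of a horizontal ray. Passing from one translate to the next, we see that each vertex of $X$ starts a walk in $X$ of each colour which tends to infinity and never retreats by more than a constant. Call these the \emph{forward walks}.

For large $R$, let $X_0$ be an $\LL$-translate of $X$ that follows the ray going right from $(-2R,R)$. Put $X_k=\rho^{-k}X_0$, with indices modulo~$4$. These four sets run along the sides of the square $[-R,R]^2$, and $X_k$ crosses first $X_{k-1}$ and then $X_{k+1}$. Obtain $X_k'$ from $X_k$ by deleting the infinite components of $G[X_k\setminus X_{k+1}]$. Then $X'_k$ is finite. By planarity it contains all vertices of $X_k$ that come more than a constant distance before the crossing with $X_{k+1}$. In particular $X'_k$ and $X_{k+1}'$ both contain the non-empty set $X_k\cap X_{k+1}$.

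We claim that $J=\bigcup_kX'_k$ is a joint set. Fix a colour, and a forward walk $P_k$ of that colour from a vertex $o_k$ near the start of~$X_k$. From any $x\in X_k'$, a forward walk reaches $X_{k+1}$ without leaving $X_k'$. From there, follow a forward walk of $X_{k+1}$ until it first leaves $X_{k+1}'$. At that moment it could be continued to infinity in $X_{k+1}\setminus X_{k+2}$, so by planarity it has already met $P_{k+2}$. The part of $P_{k+2}$ before this meeting lies in $X'_{k+2}$. Thus every vertex of $X_k'$ is joined to $o_{k+2}$ within $J$ in the chosen colour. As consecutive sets $X_k'$ intersect, the claim follows. The diameter of $J$ is at least~$R$, contradicting fragility when $R$ is large.

\emph{Case 2: for every cap, $T$ spans the plane.} A cap for $u$ is also a cap for all nearby directions. By compactness we can divide the unit circle into closed arcs $I_1,\dots,I_k$, and find caps $(A_j,T_j)$ and $c>0$, such that $\tau\cdot u\leq-c$ for all $\tau\in T_j$ and $u\in I_j$.

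Let $U_j$ be the union of the translates of $A_j$ by the group generated by $T_j$. It is connected and doubly periodic. By planarity any two of these sets intersect, and their intersection is again doubly periodic. Hence there is a constant $b$ such that, for every large $R$, there is a closed walk $Z$ which goes once around the circle of radius $R$, staying within distance $b$ of it, and whose $j$th piece lies in $U_j$ and within distance $b$ of the arc $RI_j$. Let $O$ be the finite set of vertices in the component of $\R^2\setminus Z$ containing the origin. Since both layers are connected and periodic, we may also assume that every vertex $x$ is joined to a fixed vertex $o$, in each colour, within $B(0,|x|+b)$.

For each vertex of the $j$th piece of $Z$, take a translate $A_j+\sigma$ containing it, together with all the sets $A_j+\sigma+\tau_1+\dots+\tau_r$ with $r\leq r_0$ and $\tau_1,\dots,\tau_r\in T_j$. Let $J$ be the union of $O$ and all these sets. If $r_0$ is a large constant, and $R$ is large in terms of $r_0$, then the sets with $r=r_0$ lie in $B(0,R-2b)$. Their vertices are therefore joined to $o$ within $O$ in each colour. The vertices of the other translates are joined to them within~$J$, by the definition of a cap. Finally, a monochromatic path from a vertex of $O$ to $o$ stays in $O$ until it meets $Z$, if it ever does. So $J$ is a finite joint set containing all the vertices of $B(0,R-b)$, again contradicting fragility.
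\end{proof}

Say that a real function along a curve is \emph{$e$-monotone} if it never decreases by more than~$e$, or never increases by more than~$e$. Given orthonormal coordinates $(s,t)$, a \emph{diagonal frame} is one of the eight orthonormal coordinate systems $(\xi,\zeta)$ whose axes are the lines $s=\pm t$.

\begin{claim}\label{clm:graph}
Suppose that $s$ and $t$ are both $e$-monotone along a compact curve $\gamma$. Then, in some diagonal frame, $\gamma$ lies within vertical distance $2e$ of the graph of a $1$-Lipschitz function, and the range of $\xi$ on $\gamma$ has length at least $\frac12\diam\gamma-e$.
\end{claim}

\begin{proof}
After changing signs, neither coordinate decreases by more than~$e$. Put $\xi=(t+s)/\sqrt2$ and $\zeta=(t-s)/\sqrt2$. Any two points of $\gamma$ satisfy $|\Delta\zeta|\leq|\Delta\xi|+2e$. This gives the bound on the range, and shows that we may take the function $\xi\mapsto\min\{\zeta'+|\xi-\xi'|:(\xi',\zeta')\in\gamma\}$.
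\end{proof}

From now on $u$ and $D$ are as in Lemma~\ref{lem:nocaps}.

\begin{lemma}\label{lem:wall}
There is a constant $C_1$ with the following property. Let $S$ be a non-empty supported set whose distance $R$ from the origin is large. In some diagonal frame for the axes $u,u^\perp$, there is a $1$-Lipschitz function $\phi$ on an interval of length $N$ such that
\begin{itemize}
\item $N$ is a power of two, $N\geq R/100$, and the graph of $\phi$ lies in $B(0,3R)$;
\item the vertical slab over this interval is crossed both by a walk in $G[S]$ and by a curve disjoint from $G[S]$, each staying within vertical distance $C_1$ of the graph of~$\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be a thin closed regular neighbourhood of $G[S]$. Each component of $\partial W$ is a simple curve, closed or unbounded, and is followed within distance $2$ by a walk in $G[S]$. Each point of $\partial W$ is joined to a vertex of $S$ by a curve of diameter at most $2$ through the interior of~$W$.

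Let $\Gamma$ be the component of $\partial W$ nearest to the origin. All components of $W$ are unbounded, so if $\Gamma$ is closed then it surrounds $B(0,R-2)$. In either case $\Gamma$ has an arc of diameter at least $R/2$ inside $B(0,2R)$.

Put $H=2D+10$, and let $t$ be the coordinate along $u$ or along $u^\perp$. We claim that
\begin{equation}\label{eq:three}
\text{no strip $\{a\leq t\leq a+H\}$ is crossed by three disjoint arcs of $\Gamma$.}
\end{equation}
Suppose otherwise, and let $Q$ be the part of the strip between the two outer arcs. The middle arc provides a vertex $x\in S\cap Q$ with $|t(x)-a-H/2|\leq2$. Join the lower ends of the outer arcs by a path $\sigma$ in~$\Gamma$. Form a closed curve $c_1$ by adding to $\sigma$ the bottom side of $Q$, and a closed curve $c_2$ by adding instead the other three sides. Their winding numbers about $x$ differ by one. But Lemma~\ref{lem:nocaps} joins $x$ to infinity by a path in $G[S]$ lying in $\{t>a\}$, which misses $c_1$, and by another lying in $\{t<a+H\}$, which misses~$c_2$. So both winding numbers vanish. This contradiction proves~\eqref{eq:three}.

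Name the two coordinates $s$ and $t$ so that $t$ varies by at least $R/3$ on our arc. Let $\gamma$ be a subarc running from a minimum of $t$ to a maximum. By~\eqref{eq:three}, $t$ is $(H+1)$-monotone along~$\gamma$. Cut $\gamma$ into three pieces at a minimum and a maximum of~$s$. For the same reason, $s$ is $(H+1)$-monotone on the middle piece. Each outer piece has an extreme value of $s$ at one end. If $s$ were not $(H+1)$-monotone on it, then it would cross some strip of width $H$ twice, and the middle piece would give a third crossing. One of the three pieces has diameter at least $R/9$. Apply Claim~\ref{clm:graph} to that piece, and use the walk in $G[S]$ that follows it.
\end{proof}

Call an interval of length $\ell$ \emph{$\eta$-flat} for $\phi$ if, on that interval, $\phi$ differs from its chord by at most $\eta\ell$. The next lemma is a standard quantitative form of the differentiability of Lipschitz functions.

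\begin{lemma}\label{lem:flat}
Let $\phi$ be $1$-Lipschitz on an interval of length $N$, and let $k>8/\eta^2$. Let $\ell_1,\dots,\ell_k$ be such that each $N/\ell_j$ is an integer power of two, at least $1$, and $\ell_{j+1}\leq\eta\ell_j/4$. Then, for some $j$, at least half of the $N/\ell_j$ consecutive intervals of length $\ell_j$ are $\eta$-flat.
\end{lemma}

\begin{proof}
Choose a further length $\ell_{k+1}$ subject to the same conditions. Let $\phi_j$ be the piecewise linear interpolation of $\phi$ with mesh $\ell_j$, so that $|\phi-\phi_{j+1}|\leq2\ell_{j+1}\leq\eta\ell_j/2$. On an interval of length $\ell_j$ that is not flat, $\psi=\phi_{j+1}-\phi_j$ vanishes at the ends and exceeds $\eta\ell_j/2$ in modulus somewhere. By the Cauchy--Schwarz inequality, $\int(\psi')^2\geq\eta^2\ell_j/4$ on that interval. Also $\psi'$ is orthogonal to $\phi_j'$. If the conclusion failed we would therefore have
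\[
\int(\phi_{j+1}')^2\geq\int(\phi_j')^2+\frac{\eta^2N}{8}\qquad(1\leq j\leq k).
\]
This is impossible, since all these integrals lie between $0$ and~$N$.
\end{proof}

\section{From flat boundaries to barriers}\label{sec:barriers}

To apply Lemma~\ref{lem:wall} we need supported sets that keep away from the origin.

\begin{claim}\label{clm:avoid}
Let $p'\in\cP$ with $p'\neq(1,1,1)$. Almost surely, for every $R$ there is a non-empty supported set disjoint from $B(0,R)$.
\end{claim}

\begin{proof}
By ergodicity, $K\neq\emptyset$ almost surely. If $p_0'<1$, consider the event that all vertices in $B(0,R)$ are closed. Otherwise $p'_i<1$ for some colour $i$, and we consider the event that all edges of that colour at these vertices are closed. This event has positive probability, and on it $K$ is a set of the required kind. But the existence of such a set is independent of this event.
\end{proof}

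\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
By symmetry it suffices to treat $k=0$. We may also restrict $n$ to powers of two, because $\cB(z,v,n',2L)\subseteq\cB(z,v,n,L)$ when $n/2\leq n'\leq n$. Call $n$ \emph{bad} if for every unit vector $v$ there is a point $z(v,n)$ with
\[
\Pr_p[\cB(z(v,n),v,n,L)]<1-\eps.
\]
Assume for a contradiction that infinitely many $n$ are bad.

Let $m\geq 100L$ be a large power of two, to be chosen in terms of $L$ and $\eps$. Put $\eta=1/(16m)$ and $J=\lfloor m/(20L)\rfloor$. Fix a set $U$ of $O(m)$ unit vectors such that every unit vector is within $1/(100m)$ of one of them. Choose a finite set $\mathcal N$ of more than $8/\eta^2$ bad values of $n$, each exceeding $100(C_1+1)$, with successive ratios at least $4/\eta$.

The events $\cB(z(v,n),v,n,L)$ with $v\in U$ and $n\in\mathcal N$ are finite in number, and each depends on finitely many states. So there is $p'\in\cP$, different from $(1,1,1)$, at which they all have probability at most $1-\eps/2$. The same holds for their $\LL$-translates. For the rest of the proof we work at~$p'$.

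\emph{A rare local event.} Let $n\in\mathcal N$ and $\ell=mn$. For $a\in\R^2$, $v\in U$ and $1\leq j\leq J$, fix a point $z_j(a,v)$ of $z(v,n)+\LL$ within distance $1$ of $a+3jLn\,v^\perp$. For $y\in\R^2$, let $\cF(y,n)$ be the event that, for some $v\in U$ and some $a\in(n/10)\Z^2\cap B(y,2\ell)$, all the events
\[
\cB(z_j(a,v),v,n,L),\qquad 1\leq j\leq J,
\]
occur. For given $a$ and $v$ these $J$ events are independent. Hence
\begin{equation}\label{eq:rare}
\Pr_{p'}[\cF(y,n)]\leq O(m^3)(1-\eps/2)^J\leq7^{-14},
\end{equation}
where the last inequality is our choice of~$m$. The event $\cF(y,n)$ is determined inside $B(y,3\ell)$.

\emph{Flat intervals produce this event.} Take $S$ and $\phi$ as in Lemma~\ref{lem:wall}, and an $\eta$-flat interval of length~$\ell$. Let $c$ be the midpoint of its chord. We show that $\cF(y,n)$ holds whenever $|y-c|\leq\sqrt2\,\ell$.

The vertical slab over the interval is crossed by a walk in $G[S]$ and by a curve disjoint from $G[S]$. Both stay within distance $n/16+C_1\leq n/8$ of the line of the chord. Narrow the slab by $1$ on each side. Among the vertices of $S$ in the narrower slab, let $S'$ be the component containing a piece of the walk that runs along its whole length. Since $G[S']$ cannot meet the other curve, it cannot extend more than $n/8$ from the line on both sides. So there is a unit normal $v_0$ to the chord such that
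\[
(x-c)\cdot v_0\geq-n/8\qquad\text{for every point $x$ of $G[S']$.}
\]
The set $S''=S'\cap B(c,\ell/3)$ is supported in $B(c,\ell/4)$.

Choose $v\in U$ within $1/(100m)$ of $v_0$, and $a\in(n/10)\Z^2$ within $n/10$ of $c-(n/2)v_0$. Write $z_j=z_j(a,v)$. Then $a\in B(y,2\ell)$ and $B(z_j,Ln)\subseteq B(c,\ell/4)$. For $x\in B(c,\ell/2)$ we have
\[
\Big|(x-z_j)\cdot v-(x-c)\cdot v_0-\frac n2\Big|\leq\frac n{10}+\frac n{100}+1<\frac n4.
\]
Relative to $z_j$ and $v$, therefore, all of $G[S'']$ has positive height, and the walk stays below height $n$ in $B(c,\ell/2)$. A part of the walk running between abscissas $-Ln$ and $Ln$ lies in $B(c,\ell/3)$. Thus $S''$ witnesses all $J$ barrier events.

\emph{Counting.} Fix $n\in\mathcal N$, a diagonal frame, and a power of two $N\geq\ell$, and put $t=N/\ell$. A \emph{chain} is a sequence $y_1,\dots,y_t$ of points of the grid $\ell\Z^2$ of this frame, with $|y_1|\leq400N$, in which each point is one column to the right of the previous one and at most one row above or below it. There are $O(t^23^t)$ chains.

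The events $\cF(y_i,n)$ with $i$ in a fixed residue class modulo $7$ are independent. If at least half of the $t$ events occur, then at least $t/14$ occur in a single class. By~\eqref{eq:rare}, the probability that this happens for some chain is at most
\[
O(t^23^t)\cdot2^t\cdot7^{-t},
\]
which is summable over~$N$. So almost surely it does not happen for any large $N$, in any frame, for any $n\in\mathcal N$.

On the other hand, Claim~\ref{clm:avoid} and Lemma~\ref{lem:wall} almost surely provide functions $\phi$ with arbitrarily large~$N$. By Lemma~\ref{lem:flat}, for some $n\in\mathcal N$ at least half of the intervals of length $\ell=mn$ are $\eta$-flat. Round both coordinates of the midpoint of each chord down to a multiple of~$\ell$. This gives a chain on which at least half of the events $\cF(y_i,n)$ occur, a contradiction.
\end{proof}

\section{From barriers to small holes}\label{sec:holes}

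Throughout this section $p\neq(1,1,1)$ is a fixed point of the closure of $\cP$, and $n\geq10$.

For bounded $\Lambda$, the \emph{cascade} in $\Lambda$ is the following process. Start with $V$ and remove the closed vertices of $\Lambda$ one at a time. Then, for as long as possible, remove a set $X\subseteq\Lambda$ which is a component of the open red graph, or of the open blue graph, on the remaining vertices. At any stage, a \emph{hole} is a connected component of the set of removed vertices.

\begin{lemma}\label{lem:local}
Let $H$ be a hole at some stage of a cascade. If $S$ is supported in a region containing $H$, then $S\cap H=\emptyset$.
\end{lemma}

\begin{proof}
Otherwise let $X\subseteq H$ be the first removed set that meets $S$, and take $x\in X\cap S$. As $x$ is open, $X$ is a component in some colour. The path of that colour which supports $x$ leaves $X$ along an open edge to a vertex $y\in S$. This vertex must have been removed before $X$. It is adjacent to $X$, so it lies in $H$, contrary to the choice of~$X$.
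\end{proof}

In particular, the cascade in $\Lambda$ ends with $K(\Lambda)$.

A \emph{crack} of colour $i$ for a set $S$ is a self-avoiding path in the dual graph that crosses no open edge of colour $i$ with both ends in~$S$. It is also a crack for every subset of~$S$. Any finite connected set $X$ is surrounded by a dual cycle which crosses only edges between $X$ and $V\setminus X$. This cycle lies within distance $2$ of $X$, and its convex hull contains~$X$. If $X$ is a hole, or a component that is about to be removed, then each path in the cycle is a crack for the remaining vertices.

Let $\cE(z,n)$ be the event that $B(z,2n)$ contains a crack for $K(B(z,10n))$ of diameter at least $n/2$. It is determined inside $B(z,10n+1)$. Put
\[
\delta(n)=\sup_z\Pr_p[\cE(z,n)].
\]
Call a point $y$ an \emph{$n$-fault} if $\cE(z,n)$ holds for all $z$ with $|z-y|\leq n$.

\begin{lemma}\label{lem:fault}
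The following hold at every stage of a cascade.
\begin{enumerate}
\item[(a)] Let $\gamma$ be a crack for the remaining vertices, with $\diam\gamma\geq n/2$. If every hole incident with an edge crossed by $\gamma$ has diameter at most $4n$, then $\gamma$ contains an $n$-fault.
\item[(b)] Every hole of diameter greater than $n$ is within distance $2$ of an $n$-fault.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), pass to a subpath with diameter between $n/2$ and $n/2+1$, and let $y$ be a point on it. If $|z-y|\leq n$ then the subpath lies in $B(z,2n)$, and the holes incident with it lie in $B(z,10n)$. By Lemma~\ref{lem:local} these holes miss $K(B(z,10n))$. So the subpath is a crack for that set.

For (b), consider the first step at which a hole $H$ of diameter greater than $n$ appears inside the given one. It consists of the set $X$ removed at that step and of adjacent holes of diameter at most~$n$. If $\diam X\leq n$ then $\diam H\leq3n+2$, and we apply (a) to the dual cycle around~$H$. Otherwise we apply (a) to the dual cycle around $X$, just before $X$ is removed.
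\end{proof}

The path in a barrier has no colour, so a crack can pass through it. Even so, barriers make long cracks unlikely.

\begin{lemma}\label{lem:small}
We have $\delta(n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Suppose instead that $\Pr_p[\cE(z,n)]\geq c>0$ for arbitrarily large $n$ and some $z=z(n)$. By periodicity we may take $|z|\leq1$. Let $\alpha>0$ be a small absolute constant, chosen below, and put $n'=\alpha n$ and $K_0=K(B(0,100n))$. Proposition~\ref{prop:barrier} gives unit vectors $v=v(n)$ such that the event
\[
\cG=\bigcap_{w\in\{\pm v,\pm v^\perp\}}\ \bigcap_{|j|\leq4/\alpha}\cB(jn'w,\,w,\,n',\,200/\alpha)
\]
has probability $1-o(1)$. The sets witnessing these barriers are all contained in~$K_0$.

Assume that $\cG$ holds, and let $\gamma\subseteq B(0,3n)$ be a crack for $K_0$ of colour~$i$. We claim that for each $w\in\{\pm v,\pm v^\perp\}$, and any points $x_1,x_2,x_3$ in this order along $\gamma$,
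\begin{equation}\label{eq:arch}
x_2\cdot w\leq\max\{x_1\cdot w,\,x_3\cdot w\}+2n'.
\end{equation}
If not, there are an integer $j$ and an arc of $\gamma$ which has both ends on the line $\{x\cdot w=jn'\}$, otherwise lies above that line, and rises more than $n'$ above it. Close the arc into a Jordan curve with a segment of the line. Let $S$ witness the barrier on this line. Some edge of the path in $G[S]$ meets the arc. That edge crosses the arc exactly once, because $\gamma$ is self-avoiding, and it misses the segment. So one of its ends is inside the Jordan curve. This vertex is joined to the outside of $B(0,100n)$ by an open path of colour $i$ in~$S$. Such a path can cross neither $\gamma$ nor the line, a contradiction. This proves~\eqref{eq:arch}.

Applying~\eqref{eq:arch} to both $w$ and $-w$ shows that $f(x)=x\cdot w$ is $4n'$-monotone along~$\gamma$. Indeed, suppose that $f$ is no larger at the initial point $x_0$ than at the final point. If $x$ precedes $y$, then $f(y)\geq f(x_0)-2n'$, and so $f(x)\leq\max\{f(x_0),f(y)\}+2n'\leq f(y)+4n'$.

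On $\cG\cap\cE(z,n)$ there is such a crack with diameter at least $n/2$. By Claim~\ref{clm:graph} it lies within vertical distance $8n'$ of a $1$-Lipschitz graph, over an interval of length $n/5$. Lemma~\ref{lem:flat} gives a $2^{-7}$-flat subinterval. Its length $\ell$ is one of a bounded number of fixed multiples of~$n$, all at least $c_1n$ for an absolute constant $c_1>0$. Take $\alpha=c_1/1024$. Then part of the crack follows a segment of length at least $\ell$ to within distance $\ell/64$.

Consequently the crack crosses lengthwise some $\frac\ell2\times\frac\ell{10}$ rectangle whose centre is in $(\ell/200)\Z^2\cap B(0,3n)$ and whose inclination is a multiple of $\pi/200$. The number of these rectangles is bounded independently of~$n$. So there are a constant $c'>0$, a colour $i$ and one such rectangle $Q$ for which the following decreasing event has probability at least~$c'$: a crack of colour $i$ for $K(B(0,20n))$ crosses $Q$ lengthwise.

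Translate $Q$ by a vector of $\LL$ so that, up to an error of $1$, its centre lies at distance $\ell/8$ from the origin in the direction of its short side. This translate and its three images under powers of $\rho$ form a frame around $B(0,\ell/20)$. By Harris's inequality~\cite{Harris}, with probability at least $(c')^4$ all four are crossed lengthwise by cracks of colour $i$ for~$K_0$. In that case $K_0$ has no vertex in $B(0,\ell/20)$. But on $\cG$, a barrier with $j=0$ provides a vertex of $K_0$ within distance $2n'<\ell/20$ of the origin. This contradicts $\Pr_p[\cG]\to1$.
\end{proof}

\begin{lemma}\label{lem:decay}
For every $A>0$ we have $\delta(n)=O(n^{-A})$.
\end{lemma}

\begin{proof}
Let $\cC(z,n)$ be the event that there is a set $S$, supported in $B(z,200n)$ and disjoint from $B(z,30n)$, such that $G[S]$ contains a closed walk in $B(z,100n)$ surrounding~$z$. This event holds whenever the four barriers $\cB(z+40nw,w,n,300)$, $w\in\{\pm v,\pm v^\perp\}$, occur: take the union of their witnesses, whose paths cross near the corners of a square. By Proposition~\ref{prop:barrier},
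\[
h(n):=\sup_z\Pr_p[\cC(z,n)\text{ fails}]\to0.
\]
The event $\cC(z,n)$ depends only on vertices outside $B(z,30n)$ and the edges between them, so it is independent of $\cE(z,n)$.

Put $M=1000$. We shall show that, for an absolute constant $C$,
\begin{equation}\label{eq:recursion}
\delta(Mn)\leq C\,\delta(n)\big(\delta(n)+h(n)\big).
\end{equation}
The last factor tends to zero by Lemma~\ref{lem:small}, so the lemma follows by iteration.

Suppose that $\cE(y,Mn)$ holds, and run the cascade in $B(y,10Mn)$. Call a hole \emph{large} if its diameter exceeds~$n$. Let $Z$ be the set of points $z\in n\Z^2\cap B(y,11Mn)$ for which $\cE(z,n)$ holds. Every $n$-fault supplied by Lemma~\ref{lem:fault} below is within distance $n$ of~$Z$. In particular $Z$ is not empty, by part (b) if there is a large hole and by part (a) otherwise.

The probability that $Z$ contains two points more than $21n$ apart is $O(\delta(n)^2)$, by independence. Assume therefore that all of $Z$ is within distance $21n$ of some $z_0\in Z$. To obtain~\eqref{eq:recursion} it is enough to prove that $\cC(z_0,n)$ fails. Suppose that it holds, with set $S$ and closed walk~$\Pi$.

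By Lemma~\ref{lem:fault}(b), every large hole meets $B(z_0,23n)$. As long as no vertex of $\Pi$ has been removed, planarity keeps all large holes inside $B(z_0,100n)$. By Lemma~\ref{lem:fault}(a), during that time
\begin{equation}\label{eq:far}
\text{there is no crack of diameter at least $n/2$ outside $B(z_0,140n)$.}
\end{equation}

Suppose that $X$ is the first removed set to meet~$\Pi$. The vertices of $\Pi$ are open, so $X$ is a component in some colour. Just before its removal, every hole that meets $B(z_0,150n)$ lies in $B(z_0,200n)$, and so misses $S$ by Lemma~\ref{lem:local}. Hence the supporting path of that colour from a vertex of $X\cap\Pi$ stays in $X$ until it leaves $B(z_0,150n)$. The dual cycle around $X$ then has diameter at least $49n$, and has a point at distance at least $149n$ from~$z_0$. This contradicts~\eqref{eq:far}.

Thus $\Pi$ is never touched, and \eqref{eq:far} holds at the end of the cascade. But the crack given by $\cE(y,Mn)$ has diameter at least $500n$, so part of it violates~\eqref{eq:far}. This completes the proof.
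\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:torus}}\label{sec:proofs}

Both theorems are trivial at $p=(1,1,1)$, so we exclude that point. We need one more observation, which applies in the plane and on the torus.

\begin{claim}\label{clm:two}
Suppose that the open graph of colour $i$ on a set $S$ has two distinct components. Then there is a non-empty subgraph of the dual, with all degrees even, in which every path is a crack for $S$ and every contractible cycle encloses one of the two components.
\end{claim}

\begin{proof}
Let $X$ be one component, and let $Y$ be the component of $G-X$ containing the other. Take the duals of the edges between $Y$ and its complement. Each of these edges joins $Y$ to $X$, so it is not an open edge of colour $i$ with both ends in~$S$. A contractible cycle of such dual edges encloses a vertex. Both $Y$ and its complement are connected without using these edges, so the cycle encloses one of them entirely.
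\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ lie in the closure of $\cP$, and fix a vertex~$x$. Let $n_x\geq16$ be the least power of two such that $\cE(z,n)$ fails for all powers of two $n\geq n_x$ and all $z\in n\Z^2\cap B(x,20n)$. By Lemma~\ref{lem:decay}, $n_x$ has finite moments of all orders.

Let $n\geq n_x$ be a power of two. In no cascade can a hole of diameter greater than $n$ meet $B(x,4n)$. Indeed, its diameter would lie in $(n',2n']$ for some power of two $n'\geq n$, and Lemma~\ref{lem:fault}(b) would give an $n'$-fault in $B(x,7n')$. Every finite connected subset of $V\setminus K$ lies in a hole of the cascade in a large enough disc. Hence the component of $G-K$ containing $x$, if there is one, has diameter at most~$n_x$. Since $G$ is infinite and connected, $K$ is almost surely non-empty.

As $K$ is supported, all its components in either colour are infinite. If there were two of the same colour, the dual subgraph in Claim~\ref{clm:two} would have no cycle, and would therefore contain an infinite crack for~$K$. For each large power of two $n$, part of this crack would lie in $B(x,2n)$ and have diameter at least~$n/2$. That part would be a crack for $K(B(0,R))$ when $R$ is large, with incident holes of diameter at most~$n$. Lemma~\ref{lem:fault}(a) would then contradict the definition of~$n_x$.

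So $K$ is almost surely an infinite joint set. It contains every other one, so it is the unique infinite joint component. We have shown that $\theta>0$ on the closure of~$\cP$. Since $\{\theta>0\}\subseteq\cP$, these sets are equal, and they are closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Discs of radius $o(N)$ on the torus can be identified with discs in the plane.

Suppose first that $\theta(p)=0$, so that $K=\emptyset$ almost surely. A joint set that is not contained in $B(x,r)$ is supported in that disc. So any vertex $x$ in a joint component with more than a suitable constant $C(r)$ vertices belongs to $K(B(x,r))$. The probability of this tends to zero as $r\to\infty$, and Markov's inequality gives the result.

Now let $\theta(p)>0$, and put $n=\sqrt N$. By Lemma~\ref{lem:decay} and a union bound over the vertices, whp the torus has no $n$-fault. Assume this. Run the cascade on the whole torus, removing only components of diameter at most $10n$, and let $K_N$ be the final set. The proofs of Lemmas \ref{lem:local} and~\ref{lem:fault} take place in discs of radius $O(n)$, so they still apply. They show that every hole has diameter at most $n$, and that $K_N$ has no crack of diameter at least~$n/2$.

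In particular $K_N$ is not empty, and its components in each colour have diameter greater than $10n$. If there were two in one colour, Claim~\ref{clm:two} would give a dual cycle that is non-contractible or encloses one of them. Either way we would have a long crack. So $K_N$ is a joint set.

Any joint set not contained in $K_N$ lies inside the first removed set that meets it. It therefore has diameter at most $n$, and lifts to a finite joint set of~$G$. By fragility it has bounded size.

Finally, $x\in K_N$ if and only if $x\in K(B(x,3n))$. One direction holds because $K_N$ is supported in $B(x,3n)$, and the other by Lemma~\ref{lem:local}. The events $x\in K(B(x,3n))$ have average probability $\theta(p)+o(1)$, and are independent for vertices more than $7n$ apart. Chebyshev's inequality now gives $|K_N|=(\theta(p)+o_p(1))|V_N|$.
\end{proof}

\section{Proofs of Theorems \ref{thm:example} and \ref{thm:links}}\label{sec:examples}

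We start with a system of local constraints that has infinite solutions but no finite ones. Take the square lattice with sites $(\Z+\frac12)^2$. The column $x=a$ has type A if $a\equiv\pm\frac12\pmod4$, and type B otherwise. The row $y=b$ has type B if $b\equiv\pm\frac12\pmod 4$, and type A otherwise.

A \emph{corner} of a site is a pair of perpendicular bonds at that site. Mark the north-east and south-west corners of every site on a line of type~A, and the north-west and south-east corners of every site on a line of type~B. A site on lines of both types has all four corners marked. The rotation $\rho$ exchanges the two types and preserves the marking.

Sites and bonds will both be called \emph{cells}, a site being adjacent to its four bonds. Each cell has a list of \emph{clauses}, which are sets of adjacent cells. The clauses of a site are its marked corners. A bond has two clauses, each consisting of one of its ends. A family of cells is \emph{admissible} if it meets every clause of each of its members.

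\begin{claim}\label{clm:cells}
There is no finite non-empty admissible family. The cells along any doubly infinite path that moves only north and east, along lines of type~A, form an admissible family.
\end{claim}

\begin{proof}
A finite non-empty admissible family contains a site. Consider the highest row containing one. No bond of the family goes north from this row. If the row has type~A, the north-east clause fails at the rightmost site of the family in that row. If it has type~B, the north-west clause fails at the leftmost.

The path meets the north-east and south-west corners of each of its sites. At a site on a line of type B it goes straight on, and so meets all four corners.
\end{proof}

We shall twice use the following operation. To \emph{blow up} a double graph is to replace each vertex by a set of bounded size that is connected by edges of both colours, each original edge becoming a single edge between the corresponding sets. The sets replacing the vertices of a joint set form a joint set. Conversely, the sets met by a joint set of the new graph correspond to a joint set of the old one.

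\begin{proof}[Proof of Theorem~\ref{thm:example}]
\emph{Encoding the clauses.} For a cell $X$ with $k$ clauses, take a \emph{gadget} with vertices $r_X,b_X,c_{X,1},\dots,c_{X,k}$. The edges are as follows.
\begin{itemize}
\item The blue edges are those of the path $r_X,c_{X,1},\dots,c_{X,k},b_X$, and $b_Xb_Y$ for adjacent cells $X,Y$.
\item The red edges are $r_Xb_X$, the edges $r_Xr_Y$ for adjacent cells $X,Y$, and the edges $c_{X,j}r_Y$ for $Y$ in the $j$th clause of~$X$.
\end{itemize}
The gadgets of a connected admissible family clearly form a joint set.

Conversely, let $J$ be a joint set with at least two vertices that meets the gadget of~$X$. If $b_X\in J$ then its only red neighbour $r_X$ is in~$J$. If $r_X\in J$ then its only blue neighbour $c_{X,1}$ is in~$J$. If $c_{X,j}\in J$ then $J$ contains $r_Y$ for some $Y$ in the $j$th clause. So $J$ is not confined to the gadget. A blue path can leave the gadget only through $b_X$. Hence $J$ contains $b_X$, then $r_X$, and then the whole blue path between them. It follows that the cells met by $J$ form an admissible family. By Claim~\ref{clm:cells}, $J$ is infinite.

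\emph{Making the graph planar.} Give each cell a small disc, and join the discs of adjacent cells by thin corridors. We draw each gadget in its disc. Each edge between two gadgets passes through the first disc, the corridor and the second disc in turn, and different edges are disjoint inside a corridor.

The red graph can be drawn in this way without crossings. Draw the edges $r_Xr_Y$ first, then the pendant edges close beside them, and then each remaining path $r_Yc_{X,j}r_{Y'}$ inside the marked corner to which it belongs. The blue graph can also be drawn without crossings, since it is a subdivided square lattice with pendant paths. After a homeomorphism of each disc, the two drawings have the same vertices and cross finitely often in each disc. The group generated by $\rho$ and $4\Z^2$ acts freely on the discs and corridors, so all choices can be made invariant under it.

Insert a new vertex at every crossing, subdividing both edges, and add it to the gadget in whose disc it lies. A new vertex is joined in each colour to an old vertex within its own gadget. So the gadgets of a connected admissible family still form a joint set. In particular both layers are connected. A new vertex has degree two in each colour, so the old vertices of any joint set, if there are any, form a joint set of the old graph. A finite joint set therefore has at most one old vertex, and so has bounded size. We have obtained a fragile planar double graph, possibly with parallel edges.

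\emph{Passing to the square lattice.} Take a very fine square grid, invariant under the same group, with all centres of rotation at centres of faces. The group acts freely on its points. Replace each vertex by the grid points in a small square around it, together with half of a grid path following each incident edge. If the grid is fine enough, these connected sets can be made disjoint, with a designated grid edge between the two halves of each path. Let every unused grid point choose a neighbour that is nearer to the used points, and add it to the set to which these choices lead. All this can be done invariantly.

Give both colours to the grid edges inside each set, give each designated edge the colour of the edge it represents, and delete the other grid edges. This is a blow-up of the planar double graph. It is therefore a fragile double lattice, and its layers are connected spanning subgraphs of the grid.

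\emph{Percolation.} The sites $(\frac12,\frac32)+4\Z^2$ are joined by lines of type~A. Call such a site $z$ \emph{good} if all vertices and edges that represent the cells on the segments from $z$ to $z+(4,0)$ and $z+(0,4)$, and all edges between them, are open. These events have a finite range of dependence, and their probability tends to $1$ as $p\to(1,1,1)$.

By the theorem of Liggett, Schonmann and Stacey~\cite{LSS}, the good sites then dominate independent site percolation with parameter tending to~$1$. Oriented site percolation on $\Z^2$ has critical probability less than~$1$; see~\cite{Durrett}. So for $p$ close to $(1,1,1)$ there is, with positive probability, a doubly infinite north-east path of good sites. By Claim~\ref{clm:cells} it gives an infinite joint set.

For site percolation, $p=(t,1,1)$, or bond percolation, $p=(1,t,t)$, there is no infinite open path in either colour when $t<1/3$. The critical value of $t$ therefore lies strictly between $0$ and $1$, and $\theta$ is positive there by Theorem~\ref{thm:main}.
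\end{proof}

For the last theorem we embed this example in two complete lattices, and link the remaining vertices so that they always fail.

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Start with the double lattice of Theorem~\ref{thm:example}, with vertex set $\Z^2$ and period~$P$. Dilate it by a large odd integer $k$, so that each edge becomes a path of $k$ edges. The middle edge of the path keeps its colours, and the others receive both. The result $G'$ is a blow-up of the original. It is a fragile double lattice, and the argument above shows that its critical probability $p_c$ for site percolation lies in $(0,1)$. By Theorem~\ref{thm:main}, it has an infinite joint component of positive density at~$p_c$.

The vertices of $G'$ lie on the lines $x\in k\Z$ and $y\in k\Z$. The red graph fails to be an induced subgraph of $\Z^2$ only at middle edges that are blue but not red. The ends of such an edge are leaves of the red graph. Move one of them off the line, to a lattice point beside its red neighbour. Doing this periodically gives an injection $\iota_1\colon V(G')\to\Z^2$ under which the red graph becomes an induced subgraph. Define $\iota_2$ in the same way for the blue graph.

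Partition $\Z^2$ into the blocks $Q_z=kPz+\{0,\dots,kP-1\}^2$, $z\in\Z^2$. Let $I_z$ be the set of points of $Q_z$ at distance at least $3$ from all the lines above, and put
\[
F_z^i=Q_z\setminus\big(I_z\cup\iota_i(V(G'))\big),\qquad i=1,2.
\]
Every neighbour of a point of $I_z$ lies in $I_z\cup F^i_z$. Also $|F_z^1|=|F_z^2|\leq|I_z|$ if $k$ is large. Choose subsets $I'_z\subseteq I_z$ of size $|F_z^1|$, periodically in~$z$. With $e_1=(1,0)$, let $\pi$ be a periodic bijection of $\Z^2$ that
\begin{itemize}
\item sends $\iota_1(x)$ to $\iota_2(x)$ for each $x\in V(G')$;
\item maps $F_z^1$ onto $I'_z$, and $I'_z$ onto $F^2_{z-e_1}$;
\item fixes each point of $I_z\setminus I_z'$.
\end{itemize}
It moves points a bounded distance.

Let $J$ be an infinite joint set of $G_\pi$, so that $J$ and $\pi(J)$ are both infinite connected subsets of~$\Z^2$. Suppose that $J$ misses $F_z^1$. Then $J$ misses $I_z$, so $\pi(J)$ misses $F_{z-e_1}^2$. Hence $\pi(J)$ misses $I_{z-e_1}$, and so $J$ misses $F^1_{z-e_1}$.

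Under site percolation with any parameter less than $1$, almost surely every row of blocks contains blocks arbitrarily far to the right in which $F_z^1$ is entirely closed. By the previous paragraph, every infinite open joint set then avoids all the sets $F^1_z$ and~$I_z$. It therefore lies in $\iota_1(V(G'))$, on which $G_\pi$ induces a copy of~$G'$. So for every parameter less than $1$ the infinite joint components of $G_\pi$ are those of $G'$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and A.~Burchard. H\"older regularity and dimension bounds for random curves. \emph{Duke Math. J.} 99 (1999), 419--453.

\bibitem{AL} M.~Aizenman and J.~L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A} 21 (1988), 3801--3813.

\bibitem{AW} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} 130 (1990), 489--528.

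\bibitem{BPPSH} S.~V. Buldyrev, R.~Parshani, G.~Paul, H.~E. Stanley and S.~Havlin. Catastrophic cascade of failures in interdependent networks. \emph{Nature} 464 (2010), 1025--1028.

\bibitem{CPP} L.~Chayes, R.~Pemantle and Y.~Peres. No directed fractal percolation in zero area. \emph{J. Stat. Phys.} 88 (1997), 1353--1362.

\bibitem{DTT} H.~Duminil-Copin, V.~Tassion and A.~Teixeira. The box-crossing property for critical two-dimensional oriented percolation. \emph{Probab. Theory Related Fields} 171 (2018), 685--708.

\bibitem{Durrett} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem{Gr15} P.~Grassberger. Percolation transitions in the survival of interdependent agents on multiplex networks, catastrophic cascades, and solid-on-solid surface growth. \emph{Phys. Rev. E} 91 (2015), 062806.

\bibitem{Gr18} P.~Grassberger. Universality of critically pinned interfaces in two-dimensional isotropic random media. \emph{Phys. Rev. Lett.} 120 (2018), 200605.

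\bibitem{Harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{JM} M.~Jerrum and T.~Makai. The size of the giant joint component in a binomial random double graph. arXiv:1906.09977 (2019).

\bibitem{LBBSH} W.~Li, A.~Bashan, S.~V. Buldyrev, H.~E. Stanley and S.~Havlin. Cascading failures in interdependent lattice networks: the critical role of the length of dependency links. \emph{Phys. Rev. Lett.} 108 (2012), 228702.

\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem{Molloy} M.~Molloy. Sets that are connected in two random graphs. \emph{Random Structures Algorithms} 45 (2014), 498--512.

\bibitem{SGP} S.-W. Son, P.~Grassberger and M.~Paczuski. Percolation transitions are not always sharpened by making networks interdependent. \emph{Phys. Rev. Lett.} 107 (2011), 195702.

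\bibitem{TB} C.~Toninelli and G.~Biroli. Spiral model: a cellular automaton with a discontinuous glass transition. arXiv:0709.0378 (2007).

\bibitem{TBF} C.~Toninelli, G.~Biroli and D.~S. Fisher. Jamming percolation and glass transitions in lattice models. \emph{Phys. Rev. Lett.} 96 (2006), 035702.

\end{thebibliography}

\end{document}
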